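# Which virtually free groups are hyperbolically embedded?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda, Oguni and Yamagata proved that every non-elementary relatively hyperbolic group contains some hyperbolically embedded, virtually non-abelian free subgroup. We study which virtually free groups occur. For a flexible graph of subgroups of an acylindrically hyperbolic group, we show that it can be bent to a hyperbolically embedded subgroup if and only if an explicit finite directed graph has no cycle. This classifies, up to isomorphism, all finitely generated virtually free hyperbolically embedded subgroups for a class of groups that includes mapping class groups of closed surfaces and uniform complex hyperbolic lattices. In an arbitrary relatively hyperbolic group it gives an exact criterion for a large class of virtually free groups. We also answer a question of Abbott and Hull.

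## 1. Introduction

### 1.1. Known results

Matsuda, Oguni and Yamagata [MOY], extending Kapovich [Kap], proved the following. If $G$ is not virtually cyclic and is hyperbolic relative to proper subgroups, then some finitely generated, virtually non-abelian free subgroup is hyperbolically embedded in $G$.

The strongest extensions I know of concern an acylindrically hyperbolic group $G$ with maximal finite normal subgroup $K=K(G)$.

- Dahmani, Guirardel and Osin [DGO, Theorem 6.14] embed $K\times F_n$ hyperbolically for every $n$. A given peripheral family can be retained ([MOY2, Appendix B], [FPS, Appendix A]).
- Maher and Sisto [MS] show that a random subgroup $R$ is free and that $K\rtimes R$ is hyperbolically embedded.
- Abbott and Hull [AH] show that $HK*_K(K\rtimes R)$ is hyperbolically embedded whenever $H$ is a proper hyperbolically embedded subgroup that is itself a hyperbolic group. They ask whether hyperbolicity of $H$ can be dropped [AH, §4].

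Each of these theorems attaches a free group along the single finite group $K$. We treat graphs of groups with varying finite edge groups, and our conditions are necessary as well as sufficient.

### 1.2. Setting

Throughout, $\{H_\lambda\}_{\lambda\in\Lambda}\hookrightarrow_h(G,X)$ is a hyperbolically embedded family in the sense of [DGO], possibly empty. Put $\mathcal H=\bigsqcup_\lambda(H_\lambda\setminus\{1\})$ and
$$S=\operatorname{Cay}(G,X\sqcup\mathcal H).$$
This is a hyperbolic graph. We write $d$ for its metric and $|g|=d(1,g)$.

A subgroup is *non-elementary* if it is not virtually cyclic and contains a loxodromic WPD element for the action on $S$. We assume that $G$ is non-elementary. A subgroup $W$ is *undistorted* if it is finitely generated and quasi-isometrically embedded in $S$. It is *hyperbolically embedded rel $\mathcal H$* if $\{W\}\cup\{H_\lambda\}\hookrightarrow_h(G,X)$.

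Every acylindrically hyperbolic group fits this setting. The setting of [MOY] is a special case with $X$ finite, and there our notion of hyperbolic embedding agrees with theirs (§2.2).

A non-elementary subgroup $\Gamma$ normalizes a unique maximal finite subgroup $E(\Gamma)$ of $G$ (Lemma 2.4). If $C$ is finite and its centralizer $Z(C)$ is non-elementary, define the *closure* of $C$ by
$$\overline C=E(Z(C))\supseteq C.$$
Call $C$ *closed* if $Z(C)$ is non-elementary and $\overline C=C$. For example, $K(G)=E(G)$ is closed.

A *graph of subgroups* $\mathbb A$ is a finite connected graph, with edge reversal $e\mapsto\bar e$ and origin map $o$, carrying the following data.

- Each vertex $v$ has a subgroup $A_v\le G$ which is finite or is one of the $H_\lambda$. Each index $\lambda$ is used at most once, and $\Lambda_0$ denotes the set of indices used.
- Each edge $e$ has a finite subgroup $C_e\le A_{o(e)}$ and an element $t_e\in G$, with $t_{\bar e}=t_e^{-1}$ and $t_e^{-1}C_et_e=C_{\bar e}$.

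This is a graph of groups. Its *holonomy* is the homomorphism
$$\rho\colon\pi_1(\mathbb A,v_0)\to G,\qquad a_0e_1a_1\cdots e_ka_k\mapsto a_0t_{e_1}a_1\cdots t_{e_k}a_k.$$

Call $\mathbb A$ *flexible* if, for every edge $e$, the centralizer $Z(C_e)$ is non-elementary and the group $D_e:=\overline{C_e}$ satisfies
$$A_{o(e)}\cap D_e=C_e.$$
Note that $t_e^{-1}D_et_e=D_{\bar e}$.

Choose a positive edge from each pair $\{e,\bar e\}$. A *bending* of $\mathbb A$ replaces $t_e$ by $z_et_e$, with $z_e\in Z(D_e)$, for each positive edge $e$. This leaves the abstract graph of groups unchanged. On each conjugate of a vertex group, it changes the holonomy only by a conjugation.

The *obstruction graph* $\Omega(\mathbb A)$ is the finite directed graph whose vertices are the pairs $(e,h)$ with $h\in D_e\setminus C_e$. It has an arrow $(e,h)\to(f,h')$ if $o(f)=o(\bar e)$ and there are $a,b\in A_{o(f)}$ such that
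$$h'=a^{-1}(t_e^{-1}ht_e)\,b,\qquad\text{with }a\notin C_f\text{ if }f=\bar e.\tag{1}$$
Bending does not change $\Omega(\mathbb A)$. We call $\Omega(\mathbb A)$ *acyclic* if it has no directed cycle.

### 1.3. New results

**Theorem A.** *Let $\mathbb A$ be a flexible graph of subgroups. Then some bending has injective holonomy, with undistorted image if all vertex groups are finite. Moreover, the following are equivalent.*

*(a) $\Omega(\mathbb A)$ is acyclic.*

*(b) Some bending has injective holonomy with almost malnormal image.*

*(c) Some bending has injective holonomy whose image $W$ is a proper subgroup satisfying*
$$\{W\}\cup\{H_\lambda\}_{\lambda\notin\Lambda_0}\hookrightarrow_h(G,X'),$$
*where $X'$ is the union of $X$ and a finite set. If $\Lambda_0=\emptyset$, one can take $X'=X$.*

If all edge groups are closed, then $\mathbb A$ is flexible and $\Omega(\mathbb A)$ is empty, so (c) holds.

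A finitely generated virtually free group $V$ is the fundamental group of a finite graph of finite groups $\mathbb V$, which we call a *splitting*. After collapsing edges we may assume that $\mathbb V$ is *reduced*: an edge whose group equals an adjacent vertex group is a loop. A *realization* of $\mathbb V$ in $G$ is a graph of subgroups, with $\Lambda_0=\emptyset$, that is isomorphic to $\mathbb V$ as a graph of groups. Its holonomy need not be injective.

The terms *closed in $V$* and *flexible in $V$* refer to $V$ itself as the ambient group, with a finite generating set and $\Lambda=\emptyset$.

Call $G$ *tame* if each finite subgroup $C$ satisfies one of the following conditions.

- **(T1)** $Z(C)$ is non-elementary, and $\langle B,\overline C\rangle$ is finite for every finite $B\ge C$.
- **(T2)** A single finite subgroup contains $N_G(C)$ and every finite $B\ge C$.

In §6 we show that $G$ is tame if all its finite subgroups have non-elementary centralizers, if it is a uniform lattice in $\mathrm{PU}(n,1)$, or if it is the mapping class group of a closed surface of genus at least two.

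**Theorem B (classification).** *Let $V$ be a finitely generated virtually free group with reduced splitting $\mathbb V$. Suppose that $G$ is tame, or that $\mathbb V$ is flexible in $V$. Then $V$ is isomorphic to a subgroup hyperbolically embedded rel $\mathcal H$ if and only if $\mathbb V$ has a flexible realization in $G$ with acyclic obstruction graph.*

*If $G$ is tame, the following also hold.*

1. *These conditions hold if and only if $V$ is isomorphic to an almost malnormal subgroup of $G$.*
2. *$V$ embeds in $G$ if and only if it embeds as an undistorted subgroup, if and only if $\mathbb V$ has a flexible realization.*
3. *For a fixed $G$ with finitely many conjugacy classes of finite subgroups, all these conditions are decidable from $\mathbb V$.*

For example, $\mathbb V$ is flexible in $V$ whenever no finite subgroup of $V$ has a finite or virtually cyclic centralizer (Lemmas 6.1 and 6.2). For such $V$ the classification holds in every $G$. The criterion is simplest for closed edge groups.

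**Theorem C.** *Let $G$ be arbitrary, and let $V$ have a splitting whose edge groups are closed in $V$. Then $V$ is isomorphic to a subgroup hyperbolically embedded rel $\mathcal H$ if and only if some homomorphism $V\to G$ is injective on the vertex groups and sends the edge groups to closed subgroups.*

**Corollary D.** *Let $G=\operatorname{Mod}(\Sigma_g)$ with $g\ge2$.*

1. *Every finitely generated virtually free subgroup of $G$ is isomorphic to a convex cocompact subgroup, by an isomorphism that restricts to a conjugation on each finite subgroup.*
2. *A finitely generated virtually free group is isomorphic to a hyperbolically embedded subgroup of $G$ if and only if it satisfies the criterion of Theorem B. The subgroup can then be chosen convex cocompact. For fixed $g$ the criterion is decidable.*

Convex cocompact free products of two finite subgroups were constructed by Min [Min].

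The last result answers the question of Abbott and Hull.

**Theorem E.** *Let $G$ be acylindrically hyperbolic. Let $H$ be a proper hyperbolically embedded subgroup containing $K=K(G)$; the containment is automatic if $H$ is infinite. Let $\mu_1,\dots,\mu_k$ be finitely supported probability measures whose supports each generate $G$ as a semigroup. Let $R$ be generated by the positions at time $n$ of the corresponding independent random walks. With probability tending to $1$, the group $\langle H,R\rangle\cong H*_K(K\rtimes F_k)$ is hyperbolically embedded in $G$.*

We do not claim a classification when $G$ is not tame and $\mathbb V$ is not flexible in $V$. In that case the criterion of Theorem B is still sufficient.

**Sources of the ideas.** Bending is modelled on the construction of Thurston and Johnson–Millson. The groups $E(\Gamma)$ and the use of products of long powers go back to Olshanskii [Ol]. Essentially the same closedness condition appears in work of André and Fruchter on first-order theories [AF]. Deducing separation from the absence of long matches follows [MS] and [AH]. The graph $\Omega$ is an analogue of Stallings' fibre product [St].

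## 2. Preliminaries

### 2.1. Hyperbolic geometry

Geodesics have unit speed, $|\alpha|$ is the length of $\alpha$, and $N_R$ denotes the closed $R$-neighbourhood. Fix $\delta\ge1$ such that geodesics $\alpha,\beta$ from $w$ to $x,y$ satisfy $d(\alpha(s),\beta(s))\le\delta$ for $s\le(x|y)_w$. Then
$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta.$$
The next two lemmas are standard. We prove them to fix the constants.

**Lemma 2.1.** *If corresponding endpoints of geodesics $\alpha,\beta$ are at distance at most $R$, there is $\tau$ such that $d(\alpha(s),\beta(s+\tau))\le2\delta$ for all $s\in[R,|\alpha|-R]$.*

*Proof.* Let $\eta$ be a geodesic from the start of $\alpha$ to the end of $\beta$. Thinness gives $d(\alpha(s),\eta(s))\le\delta$ for $s\le|\alpha|-R$. It also gives $d(\eta(s),\beta(s+|\beta|-|\eta|))\le\delta$ for $s\ge R$. ∎

**Lemma 2.2.** *Suppose $x_0,\dots,x_k$ satisfy $(x_{i-1}|x_{i+1})_{x_i}\le c$ and $d(x_{i-1},x_i)>2c+4\delta$. Put $s_i=d(x_0,x_i)$, and let $\gamma$ be a geodesic from $x_0$ to $x_k$. Then*
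$$s_{i+1}-s_i\ge d(x_i,x_{i+1})-2c-2\delta,\qquad d(x_i,\gamma(s_i))\le2c+5\delta.$$

*Proof.* If $(x_0|x_i)_{x_{i-1}}\le c+\delta$, then $(x_0|x_{i-1})_{x_i}>c+3\delta$. Hyperbolicity then forces $(x_0|x_{i+1})_{x_i}\le c+\delta$. By induction these inequalities hold for all $0<i<k$, which proves the first assertion.

By symmetry, $(x_k|x_{i+1})_{x_i}>c+3\delta$. Hence $(x_0|x_k)_{x_i}\le c+2\delta$. Thinness of the triangle $x_0x_ix_k$ gives the second assertion. ∎

### 2.2. Hyperbolically embedded subgroups

The relation $\{H_\lambda\}\hookrightarrow_h(G,X)$ means that $S$ is connected and hyperbolic, and that balls in each $(H_\lambda,\hat d_\lambda)$ are finite. Here $\hat d_\lambda(h,h')$ is the least length of a path from $h$ to $h'$ that uses no $H_\lambda$-labelled edge with endpoints in $H_\lambda$.

An *$H_\lambda$-component* of a path is a maximal subpath labelled by letters of $H_\lambda$. It is *isolated* if no other $H_\lambda$-component lies in the same left coset of $H_\lambda$. A subgroup $W$ is *geometrically separated* if, for each $R$, the diameter of $W\cap N_R(gW)$ is bounded uniformly over $g\notin W$.

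We use the following published facts.

- **(H1)** Hyperbolically embedded subgroups are almost malnormal. Hyperbolic embeddedness is unchanged on passing between relative generating sets with finite symmetric difference. [DGO, Proposition 4.33, Corollary 4.27]
- **(H2)** A subgroup is hyperbolically embedded rel $\mathcal H$ if and only if it is undistorted and geometrically separated. [AMS, Theorem 3.9]
- **(H3)** Given quasi-geodesic constants, there is $L$ with the following property. If one side of an $n$-gon is an isolated $H_\lambda$-component labelled $h$, and the other sides are quasi-geodesics with these constants, then $\hat d_\lambda(1,h)\le Ln$. [DGO, Proposition 4.14]
- **(H4)** Given a family of uniformly quasiconvex sets of vertices in a hyperbolic graph, joining all pairs of vertices in each set by edges produces a hyperbolic graph. [KR, Proposition 2.6]

If $W$ is hyperbolically embedded rel $\mathcal H$, then every infinite-order element $y\in W$ is loxodromic and WPD. Indeed, it is loxodromic by (H2). For large $N$, an element moving both $1$ and $y^N$ by at most $R$ lies in $W$ by separation. Only finitely many elements of $W$ have length at most $R$.

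Now let $G$ be hyperbolic relative to $\{H_\lambda\}$, with finite relative generating set $X$. Then $\{H_\lambda\}\hookrightarrow_h(G,X)$ by [DGO, Proposition 4.28]. That proposition also shows that a subgroup hyperbolically embedded in the sense of [MOY] is hyperbolically embedded rel $\mathcal H$. The converse follows from (H1), (H2) and Osin's characterization of the former subgroups as the undistorted almost malnormal ones [O1, Theorem 1.5].

Every non-parabolic element of infinite order lies in such a subgroup, and such elements exist under the hypotheses of [MOY] (see [O1, Corollaries 1.7 and 4.5]). So those groups are non-elementary in our sense.

### 2.3. Elementary closures

A loxodromic WPD element $y$ lies in a unique maximal virtually cyclic subgroup
$$E(y)=\{g: gy^kg^{-1}=y^l\text{ for some }k,l\ne0\},$$
and $E(y)$ is geometrically separated [DGO, Lemma 6.5, Corollary 6.6, proof of Theorem 6.8]. In particular, $E(y)$ is self-normalizing, and distinct subgroups of this form have finite intersection.

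**Lemma 2.3.** *For loxodromic WPD elements $y,y'$ and $R\ge0$, there is $B$ such that, for all $x,x'\in G$,*
$$\operatorname{diam}\big(N_R(x\langle y\rangle)\cap N_R(x'\langle y'\rangle)\big)\ge B\ \Longrightarrow\ xE(y)x^{-1}=x'E(y')x'^{-1}.$$

*Proof.* We may assume $x=1$. The element $h=x'y'x'^{-1}$ moves each point of the intersection by at most $2R+|y'|$. So the intersection lies in $N_R(E(y))\cap N_{3R+|y'|}(hE(y))$. If $B$ is large, separation gives $h\in E(y)$, and hence $E(h)=E(y)$. ∎

**Lemma 2.4** (cf. [Ol], [AMS]). *Let $\Gamma$ be non-elementary, and let $y\in\Gamma$ be loxodromic WPD. Then*
$$E(\Gamma):=\bigcap_{g\in\Gamma}E(gyg^{-1})$$
*is the largest finite subgroup of $G$ normalized by $\Gamma$. It is the intersection of finitely many of these groups, and it is closed. If $\Gamma'\le\Gamma$ is non-elementary, then $E(\Gamma)\le E(\Gamma')$, with equality if the index is finite.*

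*Proof.* Since $\Gamma\not\le E(y)$, two of the groups already have finite intersection. So $E(\Gamma)$ is finite and is a finite subintersection. It is normalized by $\Gamma$.

A finite group normalized by a finite-index subgroup of $\Gamma$ is centralized by a power of each $gyg^{-1}$, so it lies in $E(\Gamma)$. This proves maximality and the statements about $\Gamma'$.

Finally, put $C=E(\Gamma)$. The group $\Gamma\cap Z(C)$ has finite index in $\Gamma$. Hence $Z(C)$ is non-elementary and $\overline C\le E(\Gamma\cap Z(C))=C$. ∎

### 2.4. Words

A *word* in $\mathbb A$ is an expression $a_0e_1a_1\cdots e_ka_k$, where $e_1\cdots e_k$ is an edge path and each $a_i$ lies in the corresponding vertex group. The formula for $\rho$ applies to all words.

A word is *reduced* if $a_i\notin C_{e_{i+1}}$ whenever $e_{i+1}=\bar e_i$. Every element of $\pi_1(\mathbb A,v_0)$ is represented by a reduced loop, and the number of edges of that loop depends only on the element [Se].

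## 3. A cycle obstructs almost malnormality

**Proposition 3.1.** *If $\mathbb A$ is flexible and $\rho$ is injective with almost malnormal image, then $\Omega(\mathbb A)$ is acyclic.*

*Proof.* Suppose $(e_1,h_1)\to\dots\to(e_k,h_k)\to(e_1,h_1)$ is a cycle, with $a_i,b_i$ as in (1). Changing the base vertex conjugates the image of $\rho$, so we may assume $v_0=o(e_1)$. Put $V=\pi_1(\mathbb A,v_0)$.

Form a second graph of groups on the same graph. Each vertex group is a copy of $G$, the edge groups are the $D_e$, and the identifications are given by conjugation by the $t_e$. Let $\hat V$ be its fundamental group and $\hat\rho\colon\hat V\to G$ its holonomy.

By flexibility, reduced words of $\mathbb A$ remain reduced. Hence $V\le\hat V$, and $V$ meets the base vertex group of $\hat V$ exactly in $A_{v_0}$. Regard $h_1$ as an element of that vertex group.

Put $w=e_1a_1\cdots e_ka_k$ and $w'=e_1b_1\cdots e_kb_k$, both in $V$. The relations $e_ia_ih_{i+1}=h_ie_ib_i$ give
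$$w=h_1w'h_1^{-1}\quad\text{in }\hat V.$$
By (1), $w$ is cyclically reduced. So it acts hyperbolically on the Bass–Serre tree of $\hat V$. In particular $w$, and hence $\rho(w)$, has infinite order.

Almost malnormality now gives $\hat\rho(h_1)=\rho(u)$ for some $u\in V$. Injectivity of $\rho$ gives $w=uw'u^{-1}$. Thus $z=h_1u^{-1}$ centralizes $w$ and lies in $\ker\hat\rho$.

The centralizer of $w$ acts on the axis of $w$ by translations, with finite kernel because edge groups are finite. So $z^m=w^n$ for some $m\ge1$ and some $n$. Applying $\hat\rho$ shows that $n=0$. Hence $z$ has finite order and fixes a vertex of the tree. Since $\hat\rho$ is injective on vertex stabilizers, $z=1$.

Therefore $h_1\in V$, so $h_1\in A_{v_0}\cap D_{e_1}=C_{e_1}$. This is a contradiction. ∎

## 4. A small cancellation criterion

Let $\mathbb A$ be flexible. Choose an integer $r\ge1$ that bounds the lengths of all elements of all $A_v$ and $D_e$. For each positive edge $e$, choose a geodesic $\gamma_e$ from $1$ to $t_e$. Let $\gamma_{\bar e}$ be $t_e^{-1}\gamma_e$ traversed backwards.

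An *$\ell$-match* $(e,f,g,\phi)$ consists of edges $e,f$, an element $g\in G$, and an isometric embedding $\phi\colon J\to[0,|t_f|]$ of an interval $J\subseteq[0,|t_e|]$ of length $\ell$, such that
$$d\big(\gamma_e(s),g\gamma_f(\phi(s))\big)\le6\delta\qquad(s\in J).$$

We say that $\mathbb A$ satisfies $\mathrm{SC}(\ell)$ if:

- $\ell\ge100(r+\delta)$, and $|t_e|\ge100\ell$ for every edge $e$;
- every $\ell$-match between positive edges has $e=f$, $g\in D_e$ and $\phi$ increasing.

This implies the following for arbitrary edges:

$(*)$ *Every $\ell$-match with $\phi$ increasing has $e=f$ and $g\in D_e$.*

Indeed, if exactly one of $e,f$ is positive, reversing the other gives a forbidden decreasing match. If both are negative, reversing both gives $e=f$ and $t_e^{-1}gt_e\in D_{\bar e}$.

**Proposition 4.1.** *If $\mathbb A$ satisfies $\mathrm{SC}(\ell)$, then $\rho$ is injective and its image $W$ is proper. If the vertex groups are finite, $W$ is undistorted. If $\Omega(\mathbb A)$ is acyclic, then $W$ satisfies the conclusion of Theorem A(c).*

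*Proof.*

**Step 1: the geometry of reduced words.** Let $w=a_0e_1a_1\cdots e_ka_k$ be reduced. Define
$$p_1=a_0,\qquad p_{i+1}=p_it_{e_i}a_i,\qquad\sigma_i=p_i\gamma_{e_i}.$$
Thus $p_{k+1}=\rho(w)$. We claim that
$$(a_i^{-1}t_{\bar e_i}\,|\,t_{e_{i+1}})_1\le\ell+r\qquad(1\le i<k).$$

Suppose not. A geodesic from $1$ to $a_i^{-1}t_{\bar e_i}$ is then $\delta$-close to $\gamma_{e_{i+1}}$ on $[0,\ell+r]$. By Lemma 2.1, on $[r,\ell+r]$ it is $2\delta$-close to $a_i^{-1}\gamma_{\bar e_i}$ after a shift of parameter. So $(*)$ gives $e_{i+1}=\bar e_i$ and $a_i\in D_{e_{i+1}}$. Flexibility gives $a_i\in C_{e_{i+1}}$, contradicting reducedness.

Thus Lemma 2.2 applies to $p_1,\dots,p_{k+1}$, and to its consecutive subsequences, with $c=\ell+2r$. We obtain
$$d(p_i,p_j)\ge97\ell\,|i-j|,\qquad|\rho(w)|\ge96\ell k.\tag{2}$$
Hence $\rho$ is injective, and $W$ is undistorted if the vertex groups are finite. No element of $W$ has length $r+1$, and $S$ is unbounded, so $W\ne G$.

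Let $\gamma$ be a geodesic from $p_1$ to $p_{k+1}$, and put $s_i=d(p_1,p_i)$. By Lemma 2.2, $s_{i+1}-s_i\ge97\ell$, and the endpoints of $\sigma_i$ are within $3\ell$ of $\gamma(s_i)$ and $\gamma(s_{i+1})$. Call
$$I_i=[s_i+3\ell,\ s_{i+1}-3\ell]$$
the $i$th *core* of $w$. Cores have length at least $91\ell$, and the complementary intervals have length at most $6\ell$. By Lemma 2.1, $\gamma|_{I_i}$ is $2\delta$-close to $\sigma_i$ after a shift of parameter.

From now on assume that $\Omega(\mathbb A)$ is acyclic.

**Step 2: $W$ is geometrically separated.** Fix an integer $R$. Take $g\notin W$ and two points of $W\cap N_R(gW)$. After multiplying $g$ on both sides by elements of $W$, we may assume that the two points are $1$ and $\rho(w)$, and that
$$|g|\le R,\qquad d(\rho(w),g\rho(w'))\le R,$$
where $w,w'$ are reduced loops at $v_0$. It suffices to bound the number $k$ of edges of $w$ independently of $g$.

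Use the notation of Step 1, with primes for $w'$, and put $R'=R+2r$. By Lemma 2.1 there is $\tau$ such that
$$d(\gamma(s),g\gamma'(s+\tau))\le2\delta\qquad\text{for }s\in[R',|\gamma|-R'].$$
Call $i$ *good* if $I_i$ lies in this interval. The good indices are consecutive, and there are at least $k-2R'$ of them.

For good $i$, the interval $I_i+\tau$ meets some core $I'_j$ in an interval of length at least $\ell$. Write $j=j(i)$. Then $\sigma_i$ and $g\sigma'_j$ are $6\delta$-close for time $\ell$, in the same direction. By $(*)$,
$$e_i=e'_j,\qquad h_i:=p_i^{-1}gp'_j\in D_{e_i}.$$
If $h_i\in C_{e_i}$, then $g=p_ih_i(p'_j)^{-1}$ is the image of a loop at $v_0$, so $g\in W$. Hence $h_i\notin C_{e_i}$, and $(e_i,h_i)$ is a vertex of $\Omega(\mathbb A)$.

Suppose that $i+1$ is also good. The element
$$p_{i+1}^{-1}gp'_{j+1}=a_i^{-1}(t_{e_i}^{-1}h_it_{e_i})a'_j\tag{3}$$
has length at most $3r$, and $|h_{i+1}|\le r$. So $d(p'_{j+1},p'_{j(i+1)})\le4r$, and (2) forces $j(i+1)=j+1$. Thus the element (3) equals $h_{i+1}$. Since $w$ is reduced, there is an arrow $(e_i,h_i)\to(e_{i+1},h_{i+1})$.

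The good indices therefore trace a directed path in $\Omega(\mathbb A)$. By acyclicity, $k-2R'$ is at most the number of vertices of $\Omega(\mathbb A)$. This proves separation.

If $\Lambda_0=\emptyset$, the proposition now follows from (H2). The remaining steps handle peripheral vertex groups.

**Step 3: hyperbolicity.** Let $X'$ be the union of $X$, the elements $t_e$, and the finite vertex groups. Put $S'=\operatorname{Cay}(G,X'\sqcup\mathcal H)$. By (H1), $\{H_\lambda\}\hookrightarrow_h(G,X')$. The metrics on $G$ induced by $S$ and $S'$ are bi-Lipschitz equivalent, so $W$ is geometrically separated in $S'$.

A reduced loop labels a path in $S'$. Here we omit trivial letters, and read $a_i$ as a letter of $H_\lambda$ exactly when its vertex carries the index $\lambda$. Call these paths and their translates *standard*.

Applying (2) to subwords shows that standard paths are uniform quasi-geodesics. A standard path with endpoints in $gW$ stays uniformly close to $gW$. Hence the cosets of $W$ are uniformly quasiconvex in $S'$. By (H4), $\operatorname{Cay}(G,X'\sqcup\mathcal H\sqcup W)$ is hyperbolic.

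For each vertex $v$, let $q_v$ be the product of the $t_e$ along some path from $v_0$ to $v$. Then $q_vA_vq_v^{-1}\le W$. So deleting the letters of $H_\lambda$ for $\lambda\in\Lambda_0$ changes the metric only up to bi-Lipschitz equivalence. The resulting graph $S''$ is therefore connected and hyperbolic. It is the Cayley graph associated with $X'$ and the family $\{W\}\cup\{H_\lambda\}_{\lambda\notin\Lambda_0}$.

**Step 4: local finiteness.** Suppose $1$ is joined to $x\in W$ by a path of length at most $n$ in $S''$ that uses no $W$-edge with endpoints in $W$. Replace each $W$-edge by a standard path, and close up with a standard path $P$ from $1$ to $x$.

This gives a polygon in $S'$ with at most $n+1$ uniformly quasi-geodesic sides. Each side other than $P$ is one of the following:

- a single edge labelled in $X'$ or in some $H_\lambda$ with $\lambda\notin\Lambda_0$;
- a standard path with endpoints in a coset $gW\ne W$.

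By hyperbolicity, $P$ lies in a neighbourhood of the other sides whose radius depends only on $n$. By separation, its vertices are covered by at most $n$ sets whose diameters are bounded in terms of $n$. Since $P$ is a uniform quasi-geodesic, its length is bounded in terms of $n$.

Consider an edge of $P$ labelled by a letter of $H_\lambda=A_v$. It lies in a left coset of $H_\lambda$ contained in $Wq_v$. The $H_\lambda$-edges on other sides lie in sets $gWq_v$ with $g\notin W$, and these sets are disjoint from $Wq_v$. By (2), no other $H_\lambda$-edge of $P$ lies in the same coset.

So this edge is an isolated component. By (H3), its label has $\hat d_\lambda$-length at most $L(n+3)$, measured in $S'$. It therefore belongs to a finite set depending only on $n$. Thus there are finitely many possibilities for the label of $P$, and hence for $x$.

Finally, let $\lambda\notin\Lambda_0$. Suppose $1$ is joined to $h\in H_\lambda\setminus\{1\}$ by a path of length at most $n$ in $S''$ that uses no $H_\lambda$-edge with endpoints in $H_\lambda$. Replace its $W$-edges by standard paths, which contain no $H_\lambda$-letters. Close up with the edge labelled $h$. That edge is an isolated component, so (H3) leaves finitely many possibilities for $h$. ∎

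## 5. Constructing the bending

**Proposition 5.1.** *Let $\mathbb A$ be flexible. For each positive edge $e$, let $\Gamma_e$ be a non-elementary subgroup with $E(\Gamma_e)=D_e$, for instance $\Gamma_e=Z(C_e)$. Then some bending by elements $z_e\in\Gamma_e\cap Z(D_e)$ satisfies $\mathrm{SC}(\ell)$ for some $\ell$.*

*Proof.* All edges in this proof are positive.

**The elements.** By Lemma 2.4, for each $e$ there is a periodic sequence of loxodromic WPD elements $y_{e,j}\in\Gamma_e$ with
$$E(y_{e,j})\ne E(y_{e,j+1}),\qquad\bigcap_jE(y_{e,j})=D_e.$$
Let $m$ be a common period of these sequences. After passing to powers, we may assume that $y_{e,j}$ centralizes $D_e$ and that $\langle y_{e,j}\rangle$ is normal in $E(y_{e,j})$.

Put $N=400(m+5)$. Choose numbers $\theta_{e,j}\in[1,2]$, for $1\le j\le N$, that are distinct for distinct pairs $(e,j)$. Let $M$ be a large parameter, and put $\ell=3(m+5)M$. Below, $O(1)$ denotes a quantity bounded independently of $M$.

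Choose positive integers $n_{e,j}$ with $|y_{e,j}^{n_{e,j}}|=\theta_{e,j}M+O(1)$. They tend to infinity with $M$. Define
$$x_{e,0}=1,\qquad x_{e,j}=x_{e,j-1}\,y_{e,j}^{n_{e,j}},\qquad z_e=x_{e,N}.$$
All these elements lie in $\Gamma_e\cap Z(D_e)$. Let $\gamma_e$ be a geodesic from $1$ to $z_et_e$.

By Lemma 2.3 and the Morse lemma, $(x_{e,j-1}|x_{e,j+1})_{x_{e,j}}=O(1)$. Apply Lemma 2.2 to $x_{e,0},\dots,x_{e,N-1},z_et_e$, noting that $d(z_e,z_et_e)=O(1)$. We obtain *break points*
$$0=s_{e,0}<s_{e,1}<\dots<s_{e,N}=|\gamma_e|$$
such that
$$d(\gamma_e(s_{e,j}),x_{e,j})=O(1),\qquad s_{e,j}-s_{e,j-1}=\theta_{e,j}M+O(1).$$
For large $M$ we have $|\gamma_e|\ge100\ell$ and $\ell\ge100(r+\delta)$.

Call $[s_{e,j-1},s_{e,j}]$ the *block* $(e,j)$. Its image lies in an $O(1)$-neighbourhood of $x_{e,j}\langle y_{e,j}\rangle$. Attach to it the group
$$P_{e,j}=x_{e,j}E(y_{e,j})x_{e,j}^{-1}=x_{e,j-1}E(y_{e,j})x_{e,j-1}^{-1}.$$
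Consecutive blocks have distinct groups.

Let $(e,f,g,\phi)$ be an $\ell$-match with domain $J$. By Lemma 2.3 there is $B$, independent of $M$ and of the match, with the following property:

$(**)$ *If $\phi$ sends a subinterval of length $B$ of the block $(e,j)$ into the block $(f,k)$, then $P_{e,j}=gP_{f,k}g^{-1}$.*

**Matches preserve blocks.** Let $s=s_{e,j}$ be a break point with $[s-M/2,s+M/2]\subseteq J$. Then $\phi(s)$ is within $B$ of a break point of $\gamma_f$. Otherwise $\phi$ would send $[s-B,s+B]$ into a single block, and $(**)$ would give $P_{e,j}=P_{e,j+1}$. The same statement holds for the inverse match $(f,e,g^{-1},\phi^{-1})$.

Now take a block $(e,j)$ inside $J$ at distance at least $M$ from the ends of $J$. Its endpoints map within $B$ of two distinct break points of $\gamma_f$. These two break points are consecutive. Indeed, a break point between them would have a preimage in the block $(e,j)$ at distance at least $M-O(1)$ from both its ends, contradicting the statement for the inverse match.

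So they bound a block $(f,k)$, and
$$|\theta_{e,j}-\theta_{f,k}|\,M=O(1).$$
For large $M$ this forces $(f,k)=(e,j)$. By $(**)$, $g$ normalizes $P_{e,j}$, and hence $g\in P_{e,j}$.

Blocks have length at most $3M$, so this applies to at least $m+1$ consecutive blocks, say $j=i,\dots,i+m$. In particular $e=f$. Since consecutive blocks are matched with themselves, $\phi$ is increasing.

**The matching element lies in $D_e$.** Drop the index $e$ from $x$, $y$ and $n$. For $i\le j<i+m$, put
$$h_j=x_j^{-1}gx_j\in E(y_j)\cap E(y_{j+1}).$$
These elements lie in a finite set independent of $M$.

For $i\le j<i+m-1$ we have $h_{j+1}=y_{j+1}^{-n_{j+1}}h_jy_{j+1}^{n_{j+1}}$. The element $h_j$ either centralizes or inverts $y_{j+1}$. In the second case $h_{j+1}h_j^{-1}=y_{j+1}^{-2n_{j+1}}$, which is impossible for large $M$. So all the $h_j$ are equal, and their common value lies in $\bigcap_jE(y_j)=D_e$. Since $x_i$ centralizes $D_e$, we conclude that $g\in D_e$. ∎

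**Proof of Theorem A.** Propositions 5.1 and 4.1 give the first assertion and (a)⇒(c). Fact (H1) gives (c)⇒(b). Proposition 3.1 gives (b)⇒(a), because bending preserves flexibility and $\Omega$. ∎

## 6. Classification

A homomorphism $V\to G$ that is injective on vertex groups determines a realization of $\mathbb V$ whose holonomy is that homomorphism. To define it, take $t_e=1$ on a maximal tree, and let the other $t_e$ be the images of the stable letters. When $V\le G$, we call the realization given by the inclusion *tautological*.

**Lemma 6.1.** *If $G$ is tame, $V\le G$, and $\mathbb V$ is reduced, then the tautological realization is flexible.*

*Proof.* Fix an edge $e$. Put $C=C_e$, $A=A_{o(e)}$ and $B=t_eA_{o(\bar e)}t_e^{-1}$. These are the stabilizers of an edge and its endpoints in the Bass–Serre tree of $V$.

Suppose $C$ equals $A$ or $B$. Then $e$ is a loop, so $|A|=|B|$ and $A=B=C$. The stable letter $t_e$ has infinite order and normalizes $C$. So (T2) fails and (T1) holds. The equality $A\cap\overline C=C$ is trivial.

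Otherwise $C$ is proper in both groups, and $ab$ has infinite order for all $a\in A\setminus C$ and $b\in B\setminus C$. Again (T2) fails and (T1) holds. Since $\langle B,\overline C\rangle$ is finite, no element of $A\setminus C$ lies in $\overline C$. ∎

**Proof of Theorem B.** Sufficiency of the criterion is Theorem A.

For necessity, let $V\le G$ be hyperbolically embedded rel $\mathcal H$. By (H1) and Proposition 3.1, it suffices to show that the tautological realization is flexible. For tame $G$ this is Lemma 6.1.

Suppose instead that $\mathbb V$ is flexible in $V$. Each $Z_V(C_e)$ is not virtually cyclic and contains an element of infinite order. That element is loxodromic WPD on $S$, by §2.2. So $Z(C_e)$ is non-elementary. The finite group $V\cap D_e$ is normalized by $Z_V(C_e)$, so
$$V\cap D_e\ \text{ is contained in the closure of }C_e\text{ in }V.\tag{4}$$
Hence $A_{o(e)}\cap D_e=C_e$, as required.

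For tame $G$, the proof of necessity used only almost malnormality. This proves assertion 1. Assertion 2 follows from Lemma 6.1 and the first part of Theorem A.

For assertion 3, fix representatives $Q_1,\dots,Q_s$ of the conjugacy classes of finite subgroups. In a flexible realization, repeated use of (T1) shows that each group $\langle A_v,D_e:o(e)=v\rangle$ is finite. Conjugating at each vertex and adjusting the $t_e$ accordingly, we may assume that it lies in some $Q_i$. This preserves flexibility and the isomorphism type of $\Omega$.

Record the following finite table, which depends only on $G$:

- the subgroups $C\le Q_i$ whose closure is defined and lies in $Q_i$, together with those closures;
- the isomorphisms between subgroups of the $Q_i$ that are induced by conjugation in $G$.

Flexibility and $\Omega$ depend only on the embeddings of the vertex groups in the $Q_i$ and on the isomorphisms $D_e\to D_{\bar e}$ extending the edge identifications. There are finitely many choices, and the table lets us list and test them all. ∎

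**Proof of Theorem C.** Such a homomorphism gives a realization with closed edge groups, to which Theorem A applies.

Conversely, let $V\le G$ be hyperbolically embedded rel $\mathcal H$. As above, $D_e$ is defined and (4) holds, so $V\cap D_e=C_e$. The group $D_e$ centralizes a finite-index subgroup of the infinite group $Z_V(C_e)$. Almost malnormality gives $D_e\le V$. Hence $D_e=C_e$. ∎

For a hyperbolic group, take $X$ finite and $\Lambda=\emptyset$. For $\operatorname{Mod}(\Sigma_g)$, take $\Lambda=\emptyset$ and choose $X$ so that $S$ is equivariantly quasi-isometric to the curve graph. Then $S$ is hyperbolic [MM], pseudo-Anosov elements are loxodromic WPD [MM, BF], and the undistorted subgroups are exactly the convex cocompact ones [KL, Ham].

**Lemma 6.2.** *The group $G$ is tame in each of the following cases.*

1. *Every finite subgroup has a non-elementary centralizer.*
2. *$G$ is a uniform lattice in $\mathrm{PU}(n,1)$.*
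3. *$G=\operatorname{Mod}(\Sigma_g)$ with $g\ge2$.*

*Proof.* In case 1, $C\le B$ implies $Z(B)\le Z(C)$. So $\overline C\le\overline B$ by Lemma 2.4, and $\langle B,\overline C\rangle\le\overline B$ is finite.

In cases 2 and 3, $G$ acts properly on complex hyperbolic space or on Teichmüller space. Every finite subgroup has a fixed point, by Cartan's theorem or by [Ker]. If $\operatorname{Fix}(C)$ is a single point, the stabilizer of that point verifies (T2).

Otherwise we show that $Z(C)$ is non-elementary and that $\overline C$ fixes $\operatorname{Fix}(C)$ pointwise. This gives (T1), because $\langle B,\overline C\rangle$ then fixes the nonempty set $\operatorname{Fix}(B)$ pointwise.

In case 2, $\operatorname{Fix}(C)$ is a complex hyperbolic subspace of real dimension at least two. The group $Z(C)$ acts cocompactly on it, because $G$ is cocompact and only finitely many conjugates of $C$ fix a point in a given compact set. So $Z(C)$ is non-elementary. The group $\overline C$ commutes with a finite-index subgroup of $Z(C)$, so it has bounded displacement on $\operatorname{Fix}(C)$. It therefore preserves every oriented geodesic line there. Being finite, it fixes each such line pointwise.

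In case 3, let the orbifold $\Sigma_g/C$ have genus $h$ and $k$ cone points, and put $\xi(C)=3h-3+k$. We use the following classical facts [MH]. The set $\operatorname{Fix}(C)$ is homeomorphic to $\mathbb R^{2\xi(C)}$. The group $N_G(C)/C$ is identified, by lifting, with a finite-index subgroup of $\operatorname{Mod}(\Sigma_{h,k})$.

Here $\xi(C)\ge1$, so $N_G(C)$ is not virtually cyclic and contains lifts of pseudo-Anosov maps. These lifts are pseudo-Anosov. Hence $Z(C)$ is non-elementary.

The maximal rank of a free abelian subgroup of $\operatorname{Mod}(\Sigma_{h,k})$ is $3h-3+k$ [BLM]. So the maximal such rank in $Z(C)$ is $\xi(C)$. Since $Z(\overline C)$ has finite index in $Z(C)$, we get $\xi(\overline C)=\xi(C)$. By invariance of domain, the nonempty closed subset $\operatorname{Fix}(\overline C)$ is open in $\operatorname{Fix}(C)$. The two sets are therefore equal. ∎

**Proof of Corollary D.** For assertion 1, the tautological realization of a reduced splitting is flexible by Lemmas 6.1 and 6.2. Bend it using Theorem A. Finite subgroups of $V$ are conjugate into vertex groups, so the new embedding is a conjugation on each of them.

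For assertion 2, a hyperbolically embedded subgroup is almost malnormal, whatever the relative generating set. Also, $\operatorname{Mod}(\Sigma_g)$ has finitely many conjugacy classes of finite subgroups. Now apply Theorem B. ∎

## 7. Proof of Theorem E

Choose $X$ so that $H\hookrightarrow_h(G,X)$ and the action on $S=\operatorname{Cay}(G,X\sqcup H)$ is acylindrical and non-elementary. For infinite $H$ this is possible by [O2, Theorem 5.4 and Lemma 5.12]. For finite $H$, use any generating set whose Cayley graph is hyperbolic with a non-elementary acylindrical action [O2, Theorem 1.2].

Let $w_1,\dots,w_k$ be the positions of the walks at time $n$. Consider the graph of subgroups with one vertex, carrying $H$, and $k$ loops with $C_{e_i}=K$ and $t_{e_i}=w_i$. Its fundamental group is $H*_K(K\rtimes F_k)$. Since $K$ is closed, this graph is flexible and $\Omega$ is empty. We may take $r=1$. By Proposition 4.1, it suffices to verify $\mathrm{SC}(\ell)$ with probability tending to $1$.

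The group $K$ moves each vertex of $S$ by at most $1$. So the projection to the corresponding Cayley graph of $G/K$ changes distances by a bounded additive amount. The group $G/K$ has no nontrivial finite normal subgroup, and its action on that graph is acylindrical and non-elementary.

Let $\alpha_i$ be a geodesic in that graph from $1$ to $w_iK$. The estimates of Maher–Tiozzo and Abbott–Hull [AH, Theorem 2.10, Lemmas 2.13 and 2.14] give $c>0$ with the following property. For every $\varepsilon>0$ and every sufficiently large fixed $T$, each of these events has probability tending to $1$:

1. $|\alpha_i|\ge cn$.
2. No nontrivial element carries a prescribed subsegment of $\alpha_i$ of length $\varepsilon n$ into $N_T(\alpha_i)$.
3. For $i\ne j$, no subsegments of $\alpha_i$ and $\alpha_j$ of length at least $\varepsilon n$ have translates at Hausdorff distance at most $T$.

The measures are finitely supported, so $|\alpha_i|=O(n)$. A union bound over boundedly many consecutive subsegments of length $\varepsilon n/2$ therefore gives event 2 for all subsegments of length $\varepsilon n$ simultaneously.

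Take $\ell=cn/100$ and $\varepsilon=c/200$. For large $n$, an $\ell$-match $(e_i,e_j,g,\phi)$ yields subsegments of $\alpha_i$ and $g\alpha_j$ of length at least $\varepsilon n$ at uniformly bounded Hausdorff distance. On the events above, this forces $i=j$ and $g\in K$.

Elements of $K$ move every point of $S$ by at most $2$. So $|s-\phi(s)|\le6\delta+2$ throughout an interval of length $\ell$, and $\phi$ is increasing for large $n$. Finally, $|w_i|\ge cn=100\ell$. Thus $\mathrm{SC}(\ell)$ holds. ∎

## 8. Examples

**The original theorem.** Let $\Gamma$ be non-elementary. Take one vertex and $n$ loops, all carrying the closed group $E(\Gamma)$, with $t_e=1$. Apply Proposition 5.1 with $\Gamma_e=\Gamma$, and then Proposition 4.1. We obtain $F_n\le\Gamma$ such that $E(\Gamma)\times F_n$ is hyperbolically embedded rel $\mathcal H$. This special case contains Theorems 1.2 and 5.1 of [MOY].

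**All the torsion at once.** Let $A_1,\dots,A_k$ be finite subgroups of $G$. By Theorem A, the amalgam of $A_1K,\dots,A_kK$ and $K\times F_n$ over $K=K(G)$ embeds hyperbolically, with each $A_i$ mapped to a conjugate of itself. So if $G$ has finitely many conjugacy classes of finite subgroups, a single proper, virtually free, hyperbolically embedded subgroup contains a conjugate of every finite subgroup.

**An obstruction not detected by $K(G)$.** The hyperbolic group $G=(\mathbb Z/4\times F_2)*\mathbb Z$ has $K(G)=1$ and contains $\mathbb Z/2\times F_2$. Every subgroup of order two has closure of order four. By Theorem C, no copy of $\mathbb Z/2\times F_2$ is hyperbolically embedded in $G$ relative to the empty family.

**Edge groups need not be closed.** In the symmetric group $S_5$, put
$$h=(1\,3\,2\,4),\qquad D=\langle h\rangle,\qquad C=\langle h^2\rangle,\qquad A=\langle(1\,2\,5),h^2\rangle\cong S_3.$$
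Let $G=S_5*_D(D\times F_2)$. The centralizer of $C$ in $S_5$ is dihedral of order eight and normalizes $D$. Normal forms give $Z(C)=Z_{S_5}(C)*_D(D\times F_2)$, so $\overline C=D$. Transpositions have finite centralizers in $G$. Thus $G$ has no closed subgroup of order two.

Take one edge carrying $C$, with two vertices both carrying $A$, and $t_e=1$. This graph is flexible because $A\cap D=C$. An arrow of $\Omega$ would give an element of $A\cap hAh^{-1}$ outside $C$. But $hAh^{-1}=\langle(3\,4\,5),h^2\rangle$ meets $A$ exactly in $C$. So $\Omega$ has four vertices and no arrows, and $S_3*_{\mathbb Z/2}S_3$ embeds hyperbolically in $G$.
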